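# A short solution of Lempert's problem on monomial expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Z. Wang recently constructed a symmetric Banach sequence space, not isomorphic to $\ell^1$, in which every holomorphic function on a Reinhardt domain is the sum of its absolutely convergent monomial expansion. We give a short proof of this theorem at full strength, using one elementary moment inequality and one Cauchy estimate. The proof applies to every Lorentz space $d(w,1)$ for which $t(n)=n/(w_1+\dots+w_n)$ satisfies $t(2^n)=O(t(n))$. We also show that this condition is necessary.

## 1. Introduction

Let $X$ be a complex Banach sequence space. This means that $X$ contains the space $c_{00}$ of finitely supported sequences, and that $x\in X$ and $|z|\le|x|$ (coordinatewise) imply $z\in X$ and $\|z\|\le\|x\|$. A *Reinhardt domain* is a nonempty open set $O\subset X$ such that $x\in O$ and $|z|\le |x|$ imply $z\in O$.

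The monomial coefficients $c_\alpha$ of a holomorphic function $f:O\to\mathbb C$ are the Taylor coefficients at $0$ of its restrictions to finite-dimensional coordinate subspaces. Say that $X$ has **property (M)** if, for all such $O$ and $f$ and every $x\in O$,
$$
\sum_\alpha|c_\alpha x^\alpha|<\infty\qquad\text{and}\qquad f(x)=\sum_\alpha c_\alpha x^\alpha .
$$

### Previous results

The space $\ell^1$ has (M), by work of Ryan [R] and Lempert [Le]; see [DMP, Theorem 3.1]. Lempert's problem [DMP, Section 7] asks whether such convergence, even just on the unit ball, forces $X\cong\ell^1$. A space of Defant and Kalton [DK] gives a negative answer when only polynomials are considered [DMP, Example 7.2]. Wang settled the problem itself.

**Theorem A** (Wang [W, Theorem 4.16 and Introduction]). *Let $\Psi:\mathbb N\to[1,\infty)$ be nondecreasing and unbounded. There is a complex Banach sequence space $Y$, whose unit vectors form a normalized $1$-symmetric basis, such that*

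1. *$Y$ has property (M);*
2. *$Y$ is not isomorphic to $\ell^1$;*
3. *$\|z\|_{\ell^1}/\Psi(n)\le\|z\|_Y\le\|z\|_{\ell^1}$ whenever $|\operatorname{supp}z|\le n$.*

To my knowledge, the only previous proof is that of [W]. It first obtains an exponential bound for homogeneous polynomials. This uses a Parseval estimate, random sparsification, finite nets, and an induction on the degree with closely tracked constants [W, 4.9–4.15]. A separate localization argument, using Fejér approximation, then passes to holomorphic functions [W, 3.4, 3.5, 3.7].

### What is new

Let $1=w_1\ge w_2\ge\dots>0$. For $z\in c_0$, let $z^*$ be the nonincreasing rearrangement of $|z|$. Put
$$
d(w,1)=\Big\{z\in c_0:\ \|z\|=\sum_jw_jz_j^*<\infty\Big\},\qquad
\varphi(n)=\sum_{j\le n}w_j,\qquad t(n)=\frac n{\varphi(n)} .
$$

**Theorem B.** *The space $d(w,1)$ has property (M) if there is $K\ge1$ such that*
$$
t(2^n)\le K\,t(n)\qquad\text{for all }n\ge1. \tag{$*$}
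$$

The proof consists of one lemma (Section 2) and a direct estimate for the given function at the given point (Section 3). It needs no nets, no sparsification of polynomials and no localization theorem. Section 4 deduces Theorem A by choosing a step weight. It also shows that Wang's particular space is a renorming of such a Lorentz space, so that space is covered too.

The last section, which is not needed for Theorem A, proves the converse. Hence $(*)$ characterizes the spaces $d(w,1)$ with property (M).

**Theorem C.** *If the monomial expansion of every continuous $2$-homogeneous polynomial on $d(w,1)$ converges absolutely at every point, then $(*)$ holds.*

No result of [W] or [DK] is used. The other topics of [W], such as convergence domains in $\ell^p$, are not treated here.

**Sources of ideas.** Using a symmetric space extremely close to $\ell^1$, and testing forms on indicator vectors, comes from [DK] and [W]. Separating small from large supports at a threshold depending on the degree is also done in [W]. Our lemma is a moment version of the Kővári–Sós–Turán and Erdős arguments for finding complete boxes in dense sets [KST, E]. Inequality (5) below is an elementary relative of Latała's moment estimates [La]. Summing Cauchy estimates by a product of geometric series goes back to Bohr.

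### Standard facts

The space $d(w,1)$ is a Banach sequence space, and its unit vectors $e_j$ form a normalized $1$-symmetric basis; see [LT, Section 4.e]. In particular $\|z_{>J}\|\to0$, where $z_{>J}$ is $z$ with its first $J$ coordinates replaced by zero.

Both $\varphi(n)$ and $t(n)$ are nondecreasing and lie in $[1,n]$. Since $w_j\le 1$, and by Chebyshev's sum inequality,
$$
\|z\|\le\|z\|_{\ell^1}\le t(n)\|z\|\qquad\text{if }|\operatorname{supp}z|\le n. \tag{1}
$$
Write $[n]=\{1,\dots,n\}$ and $\lambda_n=x_n^*-x_{n+1}^*\ge0$. Then
$$
x^*=\sum_n\lambda_n\mathbf 1_{[n]},\qquad \|x\|=\sum_n\lambda_n\varphi(n). \tag{2}
$$
Finally, we use the polarization inequality: the symmetric $k$-linear form $B$ of a $k$-homogeneous polynomial $Q$ on a normed space satisfies $\|B\|\le (k^k/k!)\|Q\|\le e^k\|Q\|$.

## 2. Sums over large boxes

In Sections 2 and 3 we assume $(*)$. Put $T(s)=2^{2^{2^s}}$. For every integer $s\ge1$,
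$$
t(T(s))\le K^3t(s),\qquad T(s)\ge s^{\,s^s+2}. \tag{3}
$$
The second inequality holds because $(s^s+2)\log_2s\le s^{s+1}\le2^{2^s}$.

**Lemma.** *Let $C=2eK^4$. If $B$ is a bounded $k$-linear form on $(c_{00},\|\cdot\|)$ and $n_1,\dots,n_k\ge T(k)$, then*
$$
\sum_{i_1\le n_1,\,\dots,\,i_k\le n_k}|B(e_{i_1},\dots,e_{i_k})|\le C^k\|B\|\,\varphi(n_1)\cdots\varphi(n_k). \tag{4}
$$

The idea is to replace a random unit vector by an average of independent copies. The average has smaller norm, and the only cost is a higher moment.

*Proof.* Let $Z_1,\dots,Z_s$ be independent copies of a bounded symmetric complex random variable $Z$, and let $p\ge1$. Averaging over independent uniform signs $\varepsilon_l$ gives
$$
s!\,Z_1\cdots Z_s=\mathbb E_\varepsilon\big[\varepsilon_1\cdots\varepsilon_s\,(\varepsilon_1Z_1+\dots+\varepsilon_sZ_s)^s\big].
$$
By Jensen's inequality and symmetry, $(s!)^p(\mathbb E|Z|^p)^s\le\mathbb E|Z_1+\dots+Z_s|^{ps}$. Since $s!\ge(s/e)^s$,
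$$
\|Z\|_{L^p}\le e\,\Big\|\frac{Z_1+\dots+Z_s}s\Big\|_{L^{ps}}. \tag{5}
$$

After permuting the arguments of $B$, assume $n_1\le\dots\le n_k$. Let $s_j$ be the largest integer with $T(s_j)\le n_j$, so that $k\le s_1\le\dots\le s_k$. Put $p_0=1$ and $p_j=s_1\cdots s_j\le s_j^{s_j}$. Since $n_j<T(s_j+1)\le T(2^{s_j})$, we have $t(n_j)\le K^4t(s_j)$.

Let $\eta_j$ be uniformly distributed on $\{\pm e_1,\dots,\pm e_{n_j}\}$. Let $\xi_j$ be the average of $s_j$ further copies of $\eta_j$, with all choices independent. We always have $\|\xi_j\|\le1$. Moreover, $\|\xi_j\|=1/t(s_j)$ unless two copies use the same coordinate. By (3), that event has probability at most $s_j^2/n_j\le s_j^{-p_j}$. Therefore
$$
\big(\mathbb E\|\xi_j\|^{p_j}\big)^{1/p_j}\le\frac1{t(s_j)}+\frac1{s_j}\le\frac2{t(s_j)}\le\frac{2K^4}{t(n_j)}. \tag{6}
$$

For $0\le j\le k$ define
$$
A_j=\sup_{\|z_1\|,\dots,\|z_j\|\le1}\big\|B(z_1,\dots,z_j,\eta_{j+1},\dots,\eta_k)\big\|_{L^{p_j}} .
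$$
Let $j\ge1$ and fix $z_1,\dots,z_{j-1}$ of norm at most $1$. Apply (5) conditionally on $\eta_{j+1},\dots,\eta_k$, and then average over these variables using Jensen's inequality. This gives
$$
\|B(z_1,\dots,z_{j-1},\eta_j,\dots,\eta_k)\|_{L^{p_{j-1}}}
\le e\,\|B(z_1,\dots,z_{j-1},\xi_j,\eta_{j+1},\dots,\eta_k)\|_{L^{p_j}} .
$$
Conditioning on $\xi_j$ bounds the right side by $eA_j(\mathbb E\|\xi_j\|^{p_j})^{1/p_j}$. So $A_{j-1}\le CA_j/t(n_j)$ by (6).

Now $A_k=\|B\|$, and the left side of (4) equals $n_1\cdots n_kA_0$. This proves (4). ∎

## 3. Proof of Theorem B

Let $f$ be holomorphic on a Reinhardt domain $O\subset d(w,1)$. Put $S_m(x)=\sum_{|\alpha|=m}|c_\alpha x^\alpha|$. It suffices to prove
$$
\limsup_{m\to\infty}S_m(x)^{1/m}\le1\qquad\text{for every }x\in O. \tag{7}
$$
Indeed, $Rx\in O$ for some $R>1$, and (7) at $Rx$ gives $\sum_mS_m(x)<\infty$. The expansion represents $f$ at each truncation of $x$, by the finite-dimensional theory. By continuity and absolute convergence, it then represents $f$ at $x$.

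**Setup.** There is a linear isometric embedding $U:e_j\mapsto\omega_je_{\pi(j)}$, with $\pi$ injective and $|\omega_j|=1$, such that $Ux^*=x$. Replacing $(O,f,x)$ by $(U^{-1}O,f\circ U,x^*)$ leaves $S_m$ unchanged. So assume $x=x^*$.

The set $\Delta=\{z:|z|\le x\}\subset O$ is compact, because it is closed and bounded and $\|z_{>J}\|\le\|x_{>J}\|\to0$ on it. Hence there are $M,\rho>0$ such that
$$
z\in O\ \text{ and }\ |f(z)|\le M\qquad\text{whenever }\operatorname{dist}(z,\Delta)\le2\rho. \tag{8}
$$
For a degree $m$, set
$$
N=T(m),\qquad \delta=\frac{\rho}{\varphi(m)},\qquad y_j=x_j+\delta\quad(j\le N),\qquad \sigma=\sum_{n>N}\lambda_n\varphi(n).
$$
By (2), $\sigma\to0$ as $m\to\infty$. Take $m$ so large that $eC\sigma\le\rho$.

Write each $\alpha$ of degree $m$ as $\gamma+\beta$, with $\gamma$ supported in $[N]$ and $\beta$ supported outside $[N]$. Fix $\gamma$, let $k=m-|\gamma|$, and define
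$$
Q(z)=\sum_{|\beta|=k}c_{\gamma+\beta}\,z^\beta\qquad(z\in c_{00}).
$$

**The Cauchy estimate.** Let $u$ be supported in $\operatorname{supp}\gamma$, with $|u_j|\le y_j$. Since $|\operatorname{supp}\gamma|\le m$, we have $\operatorname{dist}(u,\Delta)\le\delta\varphi(m)=\rho$.

Let $z\in c_{00}$ be supported outside $[N]$, with $\|z\|\le1$. By (8), the function $(u,\zeta)\mapsto f(u+\zeta z)$ is holomorphic near the closed polydisc $|u_j|\le y_j$, $|\zeta|\le\rho$, and is bounded by $M$ on it. Its coefficient of $u^\gamma\zeta^k$ is $Q(z)$. Since $Q$ ignores the first $N$ coordinates, Cauchy's inequality gives
$$
\|Q\|\le My^{-\gamma}\rho^{-k}. \tag{9}
$$

**Summing over $\beta$.** Suppose $k\ge1$, and let $B$ be the symmetric $k$-linear form of $Q$. Expand $x_i=\sum_{n\ge i}\lambda_n$. Since $N\ge T(k)$, the Lemma, polarization and (9) give
$$
\begin{aligned}
\sum_{|\beta|=k}|c_{\gamma+\beta}|\,x^\beta
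&=\sum_{i_1,\dots,i_k>N}|B(e_{i_1},\dots,e_{i_k})|\,x_{i_1}\cdots x_{i_k}\\
&\le\sum_{n_1,\dots,n_k>N}\lambda_{n_1}\cdots\lambda_{n_k}\sum_{i_1\le n_1,\,\dots,\,i_k\le n_k}|B(e_{i_1},\dots,e_{i_k})|\\
&\le(eC\sigma)^k\|Q\|\ \le\ My^{-\gamma}.
\end{aligned}
$$
For $k=0$ the same bound is (9) itself.

**Summing over $\gamma$.** What remains is bounded by a product of geometric series:
$$
S_m(x)\le M\sum_{\gamma\in\mathbb N_0^N}\frac{x^\gamma}{y^\gamma}
=M\prod_{j\le N}\Big(1-\frac{x_j}{y_j}\Big)^{-1}
=M\prod_{j\le N}\Big(1+\frac{\varphi(m)x_j}\rho\Big). \tag{10}
$$
Fix $J$. By (1) and (3),
$$
\varphi(m)\sum_{J<j\le N}x_j\le\varphi(m)\,t(N)\,\|x_{>J}\|\le K^3m\,\|x_{>J}\| .
$$
Using $1+a\le e^a$ for the factors with $j>J$, we obtain
$$
S_m(x)\le M\,(1+mx_1/\rho)^J\exp\big(K^3m\|x_{>J}\|/\rho\big). \tag{11}
$$
Take $m$-th roots, let $m\to\infty$, and then let $J\to\infty$. This proves (7). ∎

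*Remark.* A uniform exponential bound for polynomials is a special case. If $f=P$ is $m$-homogeneous and $\|x\|\le1$, take $\rho=eC$, $M=(1+2\rho)^m\|P\|$ and $J=0$. Then $eC\sigma\le\rho$ for every $m$, and (11) gives $S_m(x)\le\big(e(1+2eC)\big)^m\|P\|$.

## 4. Proof of Theorem A

**Step weights.** Take integers $a_r$ and real numbers $\tau_r$ with
$$
a_0=\tau_0=1,\qquad a_{r+1}\ge2^{a_r+1},\qquad \tau_r\le\tau_{r+1}\le2\tau_r,\qquad\tau_r\to\infty. \tag{12}
$$
Put $w_j=1/\tau_r$ for $a_r\le j<a_{r+1}$, and let $Y=d(w,1)$.

Since $a_{r+1}\ge4a_r$, the ratio $a_r/\tau_r$ at least doubles at each step. So for $a_r\le n<a_{r+1}$,
$$
\frac n{\tau_r}\le\varphi(n)\le\frac n{\tau_r}+2\sum_{i=1}^r\frac{a_i}{\tau_i}\le\frac{5n}{\tau_r},
\qquad\text{that is,}\qquad \frac{\tau_r}5\le t(n)\le\tau_r. \tag{13}
$$
As $2^n<a_{r+2}$, it follows that $t(2^n)\le\tau_{r+1}\le10\,t(n)$. By Theorem B, $Y$ has property (M).

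Next, let $\psi\in Y^*$, and suppose $|\psi(e_j)|\ge\varepsilon>0$ for $n$ different indices. Testing $\psi$ on a unimodular combination of these unit vectors gives $\varepsilon n\le\|\psi\|\varphi(n)$, so $t(n)\le\|\psi\|/\varepsilon$. Since $t(n)\to\infty$, the normalized sequence $(e_j)$ is weakly null. In $\ell^1$, weakly null sequences are norm null by Schur's theorem. Hence $Y\not\cong\ell^1$.

Finally, given $\Psi$, take $\tau_r=2^r$ and choose $a_r$ satisfying (12) with $\Psi(a_r)\ge2^r$. Then (13) gives $t(n)\le\Psi(n)$, and assertion 3 follows from (1). This proves Theorem A. ∎

**Wang's particular space.** The space in [W, Definitions 4.1 and 4.4] uses $a_0=\tau_0=1$, $a_{r+1}=2^{a_r+1}$ and
$$
\tau_r=\min\big\{(1+1/r)\tau_{r-1},\ 2\tau_{\kappa(r)},\ \Psi(a_{r-1})\big\},\qquad\kappa(r)=\max\{j:a_j\le r\}<r .
$$
By induction, each of the three entries is at least $\tau_{r-1}$, so $\tau_{r-1}\le\tau_r\le2\tau_{r-1}$. If $(\tau_r)$ were bounded, the first entry would eventually be the minimum, contradicting $\prod(1+1/r)=\infty$. Thus (12) holds. Let $\|\cdot\|$ be the corresponding Lorentz norm.

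Call a vector $(\tau_r/a_r)\sum_{j\in F}\pm e_j$ with $|F|=a_r$ an *atom*. For $z\in c_{00}$, Wang's norm $\|z\|_W$ is the infimum of $\sum|\mu_v|$ over finite real decompositions $|z|=\sum\mu_vu_v$ into atoms. His space consists of the $z\in c_0$ whose truncations are Cauchy in this norm.

By (13), every atom has Lorentz norm at most $5$, so $\|z\|\le5\|z\|_W$. Conversely, let $|E|=n$ with $a_r\le n<a_{r+1}$. Then $\mathbf 1_E$ is $n/\tau_r$ times the average of the atoms $(\tau_r/a_r)\mathbf 1_F$ with $F\subset E$. Since $n/\tau_r\le\varphi(n)$, formula (2) gives $\|z\|_W\le\|z\|$.

So Wang's space is $d(w,1)$ with an equivalent norm. It therefore has (M) and is not isomorphic to $\ell^1$, which is the literal statement of [W, Theorem 4.16].

## 5. The condition is necessary

*Proof of Theorem C.* Let $B$ be a bounded symmetric bilinear form on $d(w,1)$. The hypothesis at the point $|x|+|y|$ shows that $\sum_{i,j}|B(e_i,e_j)x_iy_j|<\infty$. The resulting trilinear map of $(B,x,y)$ into $\ell^1(\mathbb N^2)$ is separately continuous by the closed graph theorem, and hence bounded. So there is $A\ge1$ with
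$$
\sum_{i,j}|B(e_i,e_j)x_iy_j|\le A\|B\|\|x\|\|y\|. \tag{14}
$$

Put $\theta=1/(32A)$ and fix an integer $L\ge24/\theta^2$. Given $n\ge1$, let $N=2^n$. As in Erdős's probabilistic construction of Ramsey graphs, let $B$ be the form of a uniformly random symmetric $N\times N$ sign matrix. We use Hoeffding's inequality [H] for independent uniform signs:
$$
\mathbb P\Big(\Big|\sum b_i\varepsilon_i\Big|>u\Big)\le2\exp\Big(-\frac{u^2}{2\sum b_i^2}\Big).
$$

Let $E,F\subset[N]$ have sizes $k,l\ge Ln$. Then $B(\mathbf 1_E,\mathbf 1_F)$ is such a sum, with $\sum b_i^2\le2kl$. Since $kl\ge Ln(k+l)/2$,
$$
\mathbb P\big(|B(\mathbf 1_E,\mathbf 1_F)|>\theta kl\big)\le2e^{-\theta^2kl/4}\le2e^{-3n(k+l)} .
$$
There are at most $2^{n(k+l)}$ pairs of these sizes, and $2\sum_{k,l\ge1}(2e^{-3})^{n(k+l)}<1$. So we can fix $B$ with $|B(\mathbf 1_E,\mathbf 1_F)|\le\theta kl$ whenever $k,l\ge Ln$.

For the remaining pairs use the trivial bound $kl$. Since $kl=t(k)t(l)\varphi(k)\varphi(l)$, all nonempty $E,F\subset[N]$ satisfy
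$$
|B(\mathbf 1_E,\mathbf 1_F)|\le D\,\varphi(|E|)\varphi(|F|),\qquad D=t(N)\max\{\theta\,t(N),\,t(Ln)\}.
$$
Split each argument of $B$ into the positive and negative parts of its real and imaginary parts, and apply (2). This gives $\|B\|\le16D$.

Now (14) with $x=y=\mathbf 1_{[N]}$ gives $t(N)^2\le16AD$, that is,
$$
t(N)\le\max\{t(N)/2,\ 16A\,t(Ln)\}.
$$
Since $\varphi$ is nondecreasing, $t(Ln)\le L\,t(n)$. Hence $t(2^n)\le16AL\,t(n)$, which is $(*)$. ∎

## References

[DK] A. Defant and N. Kalton, *Unconditionality in spaces of $m$-homogeneous polynomials*, Q. J. Math. **56** (2005), 53–64.

[DMP] A. Defant, M. Maestre and C. Prengel, *Domains of convergence for monomial expansions of holomorphic functions in infinitely many variables*, J. Reine Angew. Math. **634** (2009), 13–49.

[E] P. Erdős, *On extremal problems of graphs and generalized graphs*, Israel J. Math. **2** (1964), 183–190.

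[H] W. Hoeffding, *Probability inequalities for sums of bounded random variables*, J. Amer. Statist. Assoc. **58** (1963), 13–30.

[KST] T. Kővári, V. T. Sós and P. Turán, *On a problem of K. Zarankiewicz*, Colloq. Math. **3** (1954), 50–57.

[La] R. Latała, *Estimation of moments of sums of independent real random variables*, Ann. Probab. **25** (1997), 1502–1513.

[Le] L. Lempert, *The Dolbeault complex in infinite dimensions II*, J. Amer. Math. Soc. **12** (1999), 775–793.

[LT] J. Lindenstrauss and L. Tzafriri, *Classical Banach Spaces I: Sequence Spaces*, Springer, 1977.

[R] R. A. Ryan, *Holomorphic mappings on $\ell_1$*, Trans. Amer. Math. Soc. **302** (1987), 797–811.

[W] Z. Wang, *Domains of monomial convergence in Banach sequence spaces*, arXiv:2610.08873 (2026).
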